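# Cauchy-Type Structure of Maximally Recoverable Locally Repairable Codes over Polynomial-Size Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear locally repairable codes with maximal recoverability (MR-LRCs) are studied over fields of polynomial size. The known constructions with many global parities are algebraic, and it is shown that algebraic structure is unavoidable. Every such code with fixed locality at least two, dimension $k$ and at least polylogarithmically many global parities $h$ has a systematic generator matrix containing an $\Omega(k)\times\Omega(\min\{h,k\})$ submatrix of the following kind. All but an arbitrarily small fraction of its entries are obtained by dividing a matrix of polylogarithmic rank, entry by entry, by a matrix of rank at most three. No assumption is made on the characteristic, the subfields or the local codes. Codes built from linearized Reed–Solomon codes have this form with a denominator of rank two, whereas random MR-LRCs over exponentially large fields do not have it.

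## I. Introduction

Large storage systems protect their data with erasure codes, and most failures in them involve a single node. *Locally repairable codes* (LRCs) [1] divide the nodes into $g$ local groups, so that such a failure is repaired by reading only $r$ nodes. A further $h$ *global parities* guard against larger failures. An LRC is *maximally recoverable* (MR), or *partial MDS*, if it corrects every erasure pattern that this layout allows [2], [3].

The cost of maximal recoverability is the field size. When $h$ is large, the random construction uses exponentially large fields. Martínez-Peñas and Kschischang [4] used linearized Reed–Solomon codes [5] to reach size about $g^r$, which is polynomial for fixed $r$ and any $h$. The exponent was later lowered to $\min\{r,h\}$ [6], [7]. The lower bound of Gopi, Guruswami and Yekhanin [8] is linear in the length when the local groups have bounded size. See [9] for a survey. These works leave open whether polynomial field size *requires* algebraic structure, or whether an unstructured code could achieve it.

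A separate body of work proves inverse theorems for MDS codes. Codes of length $q+1$ over $\mathbb F_q$ are Reed–Solomon codes in wide ranges [10]–[12], so their systematic generator matrices are generalized Cauchy matrices [13]. These methods need the length to be very close to $q$. Other characterizations start from an algebraic hypothesis, such as a small Schur square [14] or a large intersection with a Galois conjugate [15], [16]. We know of no published inverse theorem that applies when the field size is an arbitrary fixed power of the length.

In this work, we prove such a theorem for MR-LRCs. The idea is to measure the entropy of the parity-check columns in a random quotient space. Two columns from one local group carry less entropy than two unrelated columns. This deficit forces an overdetermined linear system to have many solutions, and these solutions yield a formula for the entries of the generator matrix. Our results are the following.

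1) Every MR-LRC over a polynomial-size field, with locality at least two and polylogarithmically many global parities or more, has a large systematic submatrix almost all of whose entries satisfy
$$P_{zv}=\frac{\langle\alpha_z,\beta_v\rangle}{\langle\lambda_z,\mu_v\rangle}.$$
Here $\alpha_z,\beta_v$ have polylogarithmic length and $\lambda_z,\mu_v\in\mathbb F_q^3$ (Theorem 1).

2) The codes in [4] satisfy this formula with $\lambda_z,\mu_v\in\mathbb F_q^2$ (Proposition 2). Thus an arbitrary MR-LRC is within one of the known construction in the rank of the denominator, whatever the exponent of the field size.

3) The structure is caused by the field size: random MR-LRCs over exponentially large fields have no such submatrix (Proposition 3).

Theorem 1 is not a full classification. We do not reach a denominator of rank two, describe the whole generator matrix, or treat constant $h$.

Section II proves two lemmas on arcs, and Section III states the main theorem. Its proof occupies Section IV, which contains the entropy argument, and Section V, which extracts the formula. Section VI gives the comparisons in Items 2 and 3, and Section VII lists open problems.

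### Notation

Logarithms are in base $2$. Entropy and mutual information are denoted by $\mathsf H$ and $\mathsf I$. A *point* of a vector space $E$ over $\mathbb F_q$ is a one-dimensional subspace. A family of points or vectors is an *arc* if any $\dim E$ or fewer of its members are linearly independent. Throughout,
$$\ell=\lceil 3\log q\rceil,\qquad w=4\ell .$$

## II. Preliminaries on Arcs

In Subsection II-A, we show that projecting from random points of an arc is almost injective on any set of polynomial size. In Subsection II-B, we show that independent samples from a well-spread distribution cannot reliably form an arc.

### A. Projections from Random Points

For a set of points $Y$ and a subspace $U$, let $Y/U$ be the set of distinct images in $E/U$ of the points of $Y$ not contained in $U$. The next proof counts walks with distinct edge colors, an idea familiar from bounds on locally correctable codes (see [17]).

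**Lemma 1.** *Let $Y$ be a set of at most $q^3$ points of $E$. Let $U$ be spanned by $i$ distinct points chosen uniformly from an arc of size $M$, where $i\le M/2$ and $i\le\dim E-w$. Then*
$$\mathbb E\,|Y/U|\ge(1-22\ell i/M)\,|Y|.$$

*Proof.* It suffices to show that, when $\dim E\ge w$,
$$\sum_z\bigl(|Y|-|Y/z|\bigr)\le 11\ell\,|Y|,\tag{1}$$
where $z$ runs over the arc. We may then project from one point at a time, since at every step the unused points form an arc of size at least $M/2$.

For each $z$, choose a maximum matching inside each fiber of the projection of $Y\setminus\{z\}$ from $z$, and color its edges with $z$. This defines a properly edge-colored multigraph on $Y$. The left side of (1) is at most $|Y|$ plus twice the number of edges. If (1) fails, there are more than $5\ell|Y|$ edges, so some subgraph has minimum degree greater than $5\ell$.

Fix a vertex $y_0$ of this subgraph, and a representative vector for every point. Any $4\ell$ points of the arc are independent, so $y_0$ has at most one expression as a combination of at most $2\ell$ of them. Forbid the colors in this expression, if it exists.

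More than $(2\ell)^\ell$ walks of length $\ell$ start at $y_0$ and use distinct allowed colors. A walk is determined by its sequence of colors, so more than $2^\ell\ge|Y|$ sets of colors occur. Hence two walks with different color sets $J,J'$ end at the same point. Crossing an edge of color $z$ adds a nonzero multiple of $z$, up to scaling, so
$$y_0+\sum_{z\in J}a_z z=\lambda\Bigl(y_0+\sum_{z\in J'}a'_z z\Bigr)$$
with all coefficients nonzero. If $\lambda=1$, this is a nontrivial relation among at most $2\ell$ points of the arc. If $\lambda\ne1$, it expresses $y_0$ by at most $2\ell$ allowed colors. Both are impossible. ∎

We also need a weighted form. Given a distribution $\nu$ on points, call $y$ *heavy* if $\nu(y)\ge q^{-3}$, and *light* otherwise. Order the heavy points by decreasing probability, breaking ties by a fixed rule. A heavy point $y$ is *shadowed* by $U$ if $y\subseteq U$, or if $y+U=y'+U$ for an earlier heavy point $y'$.

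**Corollary 1.** *With $U$ as in Lemma 1, the expected $\nu$-measure of the points shadowed by $U$ is at most $22\ell i/M$.*

*Proof.* An initial segment $Y$ of the order contains exactly $|Y|-|Y/U|$ shadowed points. The restriction of $\nu$ to the heavy points is a nonnegative combination of indicator functions of initial segments. Apply Lemma 1 to each segment. ∎

### B. Independent Samples Forming an Arc

In fixed dimension, related questions have been studied by the container method [18], [19]. Here the dimension grows, and polylogarithmically many samples suffice.

**Lemma 2.** *Let $q$ be sufficiently large and $\ell^4\le R\le q^{1/10}$. Let $\nu$ be a distribution on the points of $\mathbb F_q^R$ giving each point probability at most $q^{-2}$. Then $R^6$ independent samples from $\nu$ fail to form an arc with probability greater than $R^{-4}$.*

*Proof.* Assume the contrary, and put $M=R^6$. For $0\le i\le R-w$, let $U_i$ be the span of $i$ independent samples. Let $f$ be a uniformly random linear form vanishing on $U_i$, and let $\xi_i=q\,\nu(\ker f\setminus U_i)$. We first show that
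$$\mathbb E\,|\xi_i-1|\le 5R^{-4}.\tag{2}$$

As in [20], write $\nu$ as a convex combination of uniform distributions on sets $Y$ of size $q^2$. In each $Y$, keep one point above each element of $Y/U_i$. This splits $\nu=\nu'+\nu''$ into a kept part and a discarded part. View the $i$ samples as a random selection from $M$ samples. Our assumption and Lemma 1 then show that $\nu''$ has expected mass at most $R^{-4}+22\ell R/M\le2R^{-4}$.

The image of $\nu'$ modulo $U_i$ has atoms of size at most $q^{-2}$. The events that $f$ vanishes at distinct points of the quotient are pairwise independent, each of probability $1/q$. Given $U_i$, the variable $q\nu'(\ker f)$ therefore has mean equal to the mass of $\nu'$ and variance at most $1/q$. The mean contribution of $\nu''$ to $\xi_i$ is at most the mass of $\nu''$. Thus $\mathbb E|\xi_i-1|\le q^{-1/2}+4R^{-4}$, which gives (2).

Let $\mathcal G$ be the set of forms $f$ with $|q\nu(\ker f)-1|\le R^{-2}$. Note that $0\notin\mathcal G$. For a tuple $\mathbf y$ of $i$ points, define
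$$\Phi(\mathbf y)=q^{\,i-R}\,\bigl|\{f\in\mathcal G: f\text{ vanishes on }\mathbf y\}\bigr|.$$
The definition gives
$$\Phi(\mathbf y)\le q^{\,i-\operatorname{rank}\mathbf y},\qquad \bigl|\mathbb E_{y\sim\nu}\Phi(\mathbf y,y)-\Phi(\mathbf y)\bigr|\le R^{-2}\,\Phi(\mathbf y).\tag{3}$$

Let $p_i$ be the probability that $\dim U_i=i$ and $f\in\mathcal G$ in the experiment above. Equivalently, $p_i=\mathbb E[\Phi(\mathbf y)\mathbf 1_{\{\operatorname{rank}\mathbf y=i\}}]$ for $i$ independent samples $\mathbf y$. Summing over the last sample shows that
$$p_{i+1}=\mathbb E\bigl[\xi_i\,\mathbf 1_{\{\dim U_i=i,\ f\in\mathcal G\}}\bigr]\ge p_i-5R^{-4}.$$
Also $p_0\ge1-5R^{-2}$, by (2) and Markov's inequality. Hence $p_{R-w}=1-o(1)$. By (3), $\mathbb E\,\Phi=1+o(1)$ on $R$-tuples, and the tuples whose first $R-w$ points are linearly dependent contribute only $o(1)$ to this mean.

Call an $R$-tuple *regular* if it has rank at least $R-w$ and any $w\ell$ of its points are linearly independent. If an irregular tuple is randomly permuted, its first $R-w$ points are dependent with probability at least $1-w^2\ell/R\ge1/2$. Since $\Phi$ is symmetric, $\Phi^*=\Phi\cdot\mathbf 1_{\{\text{regular}\}}$ has mean $1+o(1)$.

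Now draw $M$ samples, and let $\Psi$ be the average of $\Phi^*$ over all $R$-subsets of them. For two subsets with intersection $J$, the expected product of the two values of $\Phi^*$ is $\mathbb E\bigl[\mathbb E[\Phi^*\mid\mathbf y_J]^2\bigr]$. By (3) and regularity, this is at most $1+o(1)$ if $|J|\le w\ell$, and at most $(1+o(1))q^{2w}$ in every case. Two random subsets have $|J|>w\ell$ with probability at most $(R^2/M)^{w\ell}\le q^{-2w}$.

Thus $\mathbb E\Psi^2\le2+o(1)$, and the Cauchy–Schwarz inequality gives $\Pr[\Psi>0]\ge1/2-o(1)$. When $\Psi>0$, some $R$ samples lie in a hyperplane. This contradicts our assumption. ∎

## III. Main Structure Theorem for MR-LRCs

In this section, we fix the definitions and state the main result, which is proven in Sections IV and V.

**Definition 1 (MR-LRCs [2]–[4]).** Let $\mathcal C$ be a $k$-dimensional linear code over $\mathbb F_q$ whose coordinates are partitioned into $g$ local groups of size $r+\delta-1$. It is an *LRC* with locality $r$ and local distance $\delta$ if its restriction to each group has distance at least $\delta$. It is an *MR-LRC* if, in addition, deleting any $\delta-1$ coordinates from each group leaves a $k$-dimensional MDS code. We call these codes the *MDS restrictions* of $\mathcal C$. The number of global parities is $h=gr-k$.

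Any $k$ coordinates of an MDS restriction form an information set, and give a generator matrix $(I_k\mid P)$. We call such a $k\times h$ matrix $P$ a *systematic matrix* of $\mathcal C$. All of its minors are nonzero.

**Definition 2 (Cauchy type).** A matrix $(P_{zv})$ is *$\varepsilon$-close to Cauchy type $(t,s)$* if there are vectors $\alpha_z,\beta_v\in\mathbb F_q^t$ and $\lambda_z,\mu_v\in\mathbb F_q^s$ such that
$$\langle\lambda_z,\mu_v\rangle\ne0\qquad\text{and}\qquad P_{zv}=\frac{\langle\alpha_z,\beta_v\rangle}{\langle\lambda_z,\mu_v\rangle}$$
for all but at most an $\varepsilon$ fraction of the pairs $(z,v)$.

The generalized Cauchy matrices of Reed–Solomon codes have type $(1,2)$.

**Theorem 1.** *For every integer $c\ge1$ there is $B=B(c)$ with the following property. For every $\varepsilon>0$ there are $\theta>0$ and $m_0$ such that, if $\mathcal C$ is an MR-LRC over $\mathbb F_q$ with $r\ge2$, $\delta\ge2$ and*
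$$m:=\lfloor k/r\rfloor\ge m_0,\qquad q\le m^c,\qquad h\ge(\log m)^{B+1},$$
*then some systematic matrix of $\mathcal C$ has a submatrix with at least $\theta m$ rows and at least $\theta\min\{h,m\}$ columns that is $\varepsilon$-close to Cauchy type $(t,3)$, where $t\le(\log m)^B$.*

For fixed $r$ and $h=\Theta(k)$, this submatrix has $\Omega(k^2)$ entries, and the formula for them has only $k(\log k)^{O(1)}$ parameters.

In Sections IV and V, $\mathcal C$ satisfies these hypotheses with $B=8\cdot46^{100c+1}$. We take $m$ sufficiently large, and $o(1)$ refers to $m\to\infty$ with $c$ and $\varepsilon$ fixed.

## IV. Random Quotients of MR-LRCs

In Subsection IV-A, we isolate the property of MR-LRCs that we use. In Subsection IV-B, we estimate the entropies of parity-check columns in random quotients. In Subsection IV-C, we deduce that a certain space of linear maps is large.

### A. Collinear Triples from Local Groups

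Set $\rho=\min\{h,\lfloor m/2\rfloor\}$.

**Lemma 3.** *There are a space $V$ of dimension $\rho$ and $m$ triples of vectors in $V$, each summing to zero, such that the following hold for every family $\mathcal A$ containing at most two vectors from each triple.*

1) *$\mathcal A$ is an arc.*
2) *If $\mathcal B\subseteq\mathcal A$ is a basis of $V$, then the matrix expressing $\mathcal A\setminus\mathcal B$ in this basis is, up to scaling rows and columns, a submatrix of a systematic matrix of $\mathcal C$.*

*Proof.* Keep $r+1$ coordinates in each local group, numbered $0,\dots,r$. They satisfy one linear relation, whose coefficients are nonzero because any $r$ of them belong to an MDS restriction. After scaling coordinates, the relation says that they sum to zero. Complete these $g$ checks to a parity-check matrix with $h$ further rows, and let $\mathbf h_{i,j}\in\mathbb F_q^h$ be the columns of these rows. Deleting coordinate $j_i$ from each group $i$ gives an MDS restriction with parity-check columns $\mathbf h_{i,j}-\mathbf h_{i,j_i}$, for $j\ne j_i$.

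For $i\le m$, take the triple
$$\mathbf h_{i,1}-\mathbf h_{i,0},\qquad \mathbf h_{i,2}-\mathbf h_{i,1},\qquad \mathbf h_{i,0}-\mathbf h_{i,2}.$$
Let $V$ be the quotient of $\mathbb F_q^h$ by $h-\rho$ of the vectors $\mathbf h_{i,j}-\mathbf h_{i,0}$ with $i>m$ and $j\ge1$. There are enough of them, since $h\le(g-m)r$.

Any two vectors of a triple share an index, which we take as $j_i$. So $\mathcal A$ and these $h-\rho$ vectors are, up to sign, parity-check columns of a single MDS restriction. Item 1 follows. For Item 2, take as information set the complement of $\mathcal B$ and of the $h-\rho$ columns. ∎

Projecting an arc of size $2m$ from $\rho-2$ of its points gives $q+1\ge2m-\rho+2$. Hence $m\le q\le m^c$.

### B. Entropies of Columns

Order the $m$ triples uniformly at random, and independently order each triple at random. Call the result $(y_{i,1},y_{i,2},y_{i,3})_{i\le m}$.

For $\ell^4\le R\le(\log m)^B$, let $V_R$ be the quotient of $V$ by the last $\rho-R$ of the vectors $y_{i,1}$. The images of $y_{1,1},\dots,y_{R+1,1}$ form a projective frame. We use it to identify the points of $V_R$ with those of $\mathbb F_q^R$. For $i\le m/2$, let $\tau_i$ be the resulting triple of points. When working in $V_R$, we also write $y_{i,1},y_{i,2},y_{i,3}$ for these points.

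Item 1 below is the standard correlation-rounding argument [21], [22].

**Lemma 4.** *There is $N$, with $R<N\le R^{43}$, such that $\Pi_R=(\tau_1,\dots,\tau_N)$ and $L_R=\mathsf H(y_{N+1,1}\mid\Pi_R)$ satisfy the following.*

1) *For $M=R^{10}$,*
$$\sum_{i=1}^M\mathsf H(\tau_{N+i}\mid\Pi_R)-\mathsf H(\tau_{N+1},\dots,\tau_{N+M}\mid\Pi_R)\le R^{-20}.$$
2) *$L_R\le4\log q$.*
3) *$\mathsf H(y_{N+1,1},y_{N+1,2}\mid\Pi_R)\le2L_R-0.4\log m$.*
4) *If $j\le R-w$ and $U$ is the span of $y_{N+1,1},\dots,y_{N+j,1}$, then*
$$\mathsf H(y_{N+1,1},\dots,y_{N+j,1}\mid U,\Pi_R)\le j\log j+2\ell .$$

*Proof.* 1) For $N>R$, put $e(N)=\mathsf H(\tau_{N+1}\mid\tau_1,\dots,\tau_N)$. By exchangeability, $e(N)$ is nonincreasing, and $0\le e(N)\le3R\log q\le R^2$. Hence $e(N)-e(N+M)\le R^{-30}$ for some $N=R+1+iM$ with $0\le i<R^{32}$. By the chain rule, the left side in Item 1 is at most $M(e(N)-e(N+M))$.

Let $\nu$ be the conditional distribution of $y_{N+1,1}$ given $\Pi_R$. By symmetry, it is also that of every other point of the next $M$ triples. By Pinsker's inequality, the conditional law of $(y_{N+i,1})_{i\le M}$ is within total variation distance $R^{-10}$ of $\nu^M$, on average over $\Pi_R$. Heavy and light points are defined using $\nu$.

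2) Suppose that the light points have mass at least $R^{-3}$. Conditioned on being light, a sample has atoms of size at most $q^{-2}$. Moreover, $M$ independent samples contain $R^6$ light ones with probability at least $1/2$. By Lemma 2, they fail to form an arc with probability at least $R^{-4}/2$.

The points $y_{N+i,1}$ always form an arc. So this case occurs with probability at most $2R^{-6}$, and
$$\Pr[y_{N+1,1}\text{ is light}]\le2R^{-3}.\tag{4}$$
There are at most $q^3$ heavy points. Therefore $L_R\le1+3\log q+2R^{-3}\cdot R\log q\le4\log q$.

3) Let $y$ be a sample from $\nu$ that is independent of everything else given $\Pi_R$. Let $U'$ be spanned by $i\le R-w$ of the points $y_{N+1,1},\dots,y_{N+M,1}$, with fixed indices. Condition on the first $N$ triples, the last $\rho-R$ triples and the order inside every triple. Then $U'$ is spanned by random points of a fixed arc of size at least $m/3$. Corollary 1 gives
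$$\Pr[y\text{ is shadowed by }U']\le66\ell i/m.\tag{5}$$

In contrast, $y_{N+1,1}$ and $y_{N+1,3}$ are distinct points with the same image modulo $y_{N+1,2}$. If both are heavy, the later one is shadowed by $y_{N+1,2}$. By symmetry and (4), $y_{N+1,1}$ is shadowed by $y_{N+1,2}$ with probability at least $1/2-o(1)$. Compare this with (5) for $i=1$. The data-processing inequality for relative entropy gives
$$\mathsf I(y_{N+1,1};y_{N+1,2}\mid\Pi_R)\ge\Bigl(\tfrac12-o(1)\Bigr)\log\frac m{66\ell}-1\ge0.4\log m .$$

4) Consider the event that all $j$ points are heavy and none is shadowed by the span of the other $j-1$. By (4), (5) and the total variation bound, it fails with probability at most
$$j\,(2R^{-3}+2R^{-10}+66\ell j/m)\le3R^{-2}.$$
On this event, any heavy point of $U$ whose expansion involves $y_{N+i,1}$ either equals $y_{N+i,1}$ or comes later in the order. So the $j$ points are exactly those heavy points of $U$ that are not in the span of earlier heavy points of $U$. They are thus determined by $(U,\Pi_R)$ up to order. The entropy in question is at most $\log j!+1+3R^{-2}\cdot jR\log q$. ∎

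### C. A Large Space of Diagonal Maps

**Definition 3 (Configurations).** Fix an even $R$, and let $e\ge1$ and $i\ge0$ satisfy $e+i\le R$. A *configuration of type $(e,i)$* consists of an order inside each triple and three sets:

- a set $T$ formed by the first two vectors of $R/2$ triples;
- a set $S$ formed by the first vectors of $\rho-e$ other triples;
- a subset $K\subseteq S$ of size $i$.

Let $Z$ be the set of first vectors of the remaining triples, so that $|Z|\ge m/3$. Let $W=V/\langle S\rangle$, which has dimension $e$, and write $\bar u$ for the image of $u$ in $W$. Define
$$X(S,K)=\bigl\{\pi\in\operatorname{Hom}(V,W):\ \pi(u)\in\mathbb F_q\bar u\ \text{ for }u\in T,\quad \pi(v)=0\ \text{ for }v\in S\setminus K\bigr\}.$$
Let $\chi(e,i)$ be the mean of $\dim X(S,K)$ over all configurations of type $(e,i)$.

The set $T\cup(S\setminus K)$ spans $V$. So a map $\pi\in X(S,K)$ is determined by the $R$ scalars $x_u$ with $\pi(u)=x_u\bar u$, and $\dim X(S,K)\le R$. These scalars must satisfy $e(R-e-i)$ linear equations, and the quotient map is always a solution. In the next result the equations far outnumber the unknowns, yet the solution space has dimension proportional to $R$.

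**Proposition 1.** *There are $A\ge\ell^4$ and $R=2A^{45}\le(\log m)^B$ such that, with $j=R-A$ and $b=\lfloor R/(100c)\rfloor$,*
$$\chi(A,j-b)\ge\frac R{10c}.$$

*Proof.* Put $R_1=\ell^4$ and $R_{i+1}=2R_i^{45}$. Then $R_{100c+2}\le(\log m)^B$. Since $0\le L_{R_i}\le4c\log m$, two consecutive terms $A,R$ among the first $100c+2$ satisfy
$$L_R\ge L_A-0.04\log m.\tag{6}$$

Work in $V_R$, with $N$ as in Lemma 4. Write $y_i=y_{N+i,1}$ for $i\le j$, and let $U$ be the span of these points. Take $T$ from the following $R/2$ triples. Let $S$ consist of $y_1,\dots,y_j$ and the $\rho-R$ vectors defining $V_R$, and let $K=\{y_{b+1},\dots,y_j\}$. This is a uniformly random configuration of type $(A,j-b)$, and $W=V_R/U$.

Let $\Theta$ consist of $\Pi_R$, the points of $T$ in $V_R$, and the points $y_1,\dots,y_b$. Let $\Omega$ be the tuple of points of $T$ in $W$, up to projective equivalence. The chain rule gives
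$$\mathsf H(y_{b+1},\dots,y_j\mid\Theta)\le\mathsf H(\Omega)+\mathsf H(U\mid\Theta,\Omega)+\mathsf H(y_1,\dots,y_j\mid U,\Pi_R).\tag{7}$$
By Item 1 of Lemma 4, the left side is at least $(j-b)L_R-1$. By Item 4, the last term is $o(R\log m)$.

The variable $\Omega$ has the same law as the projective class of the first two points of $R/2$ triples in $V_A$, taken after those forming $\Pi_A$. By subadditivity and Item 3,
$$\mathsf H(\Omega)\le\mathsf H(\Pi_A)+\tfrac R2\,(2L_A-0.4\log m)\le R+RL_A-0.2R\log m .$$

Finally, $(\Theta,\Omega)$ determines $X(S,K)$, viewed as a space of maps on $\mathbb F_q^R$, up to a change of basis in $W$. It therefore determines $\dim X(S,K)$ and the set of kernels of these maps. One of the kernels is $U$. Hence $\mathsf H(U\mid\Theta,\Omega)\le\chi(A,j-b)\log q$.

Substitute these bounds in (7). By (6) and $L_R\le4c\log m$,
$$\begin{aligned}\chi(A,j-b)\log q&\ge(0.2-o(1))R\log m-R(L_A-L_R)-(A+b)L_R\\&\ge(0.12-o(1))R\log m .\end{aligned}$$
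The result follows from $\log q\le c\log m$. ∎

## V. From Diagonal Maps to Cauchy-Type Submatrices

We keep $A,R,j,b$ from Proposition 1. For a configuration and a vector $z\in V$, let
$$\Gamma(z)=\{\pi(z):\pi\in X(S,K)\}\subseteq W .$$
In Subsection V-A, we show that these subspaces are usually small and insensitive to a change of one element in the configuration. In Subsection V-B, we use this to prove Theorem 1.

### A. Dimension and Stability of the Subspaces $\Gamma(z)$

We use two operations on configurations.

- **Operation 1** adds an element $v\in S\setminus K$ to $K$. It can only enlarge $X(S,K)$ and each $\Gamma(z)$.
- **Operation 2** adds an element $v\in Z$ to both $S$ and $K$. Reduction modulo $\bar v$ embeds the old space $X$ in the new one, because it preserves the scalars $x_u$. The new $\Gamma(z)$ contains the image of the old one, so its dimension drops by at most one.

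With $v$ chosen uniformly, each operation turns a uniform configuration into a uniform configuration.

Choose $p\in\{1,\dots,\lfloor A/2\rfloor\}$ and $p'\in\{1,\dots,b\}$ uniformly. Next choose a uniform configuration of type
$$(e,i)=(A-p,\ j-b+p+p'),$$
and independent uniform elements $z\in Z$ and $v\in K$. Let $\Gamma_1$ refer to $(S,K\setminus\{v\})$, and let $\Gamma_2$ refer to $(S\setminus\{v\},K\setminus\{v\})$. These are the configurations obtained by undoing Operations 1 and 2, respectively. Put
$$\kappa=\frac1{40c},\qquad D=5000c^2,\qquad d(z)=\min\{\dim\Gamma(z),D+1\},$$
and define $d_1,d_2$ from $\Gamma_1,\Gamma_2$ in the same way.

**Lemma 5.** *The following hold.*

1) *$\Pr[\dim X(S,K)\ge2\kappa R]\ge2\kappa$.*
2) *$\Pr[\dim\Gamma(z)>D]\le\kappa$.*
3) *With probability $1-o(1)$, $d(z)=d_1(z)=d_2(z)$.*
4) *If $\dim X(S,K)\ge2\kappa R$ and $\dim\Gamma(z)\le D$, then $\Gamma(v)\not\subseteq\Gamma(z)$ for at least a $\kappa$ fraction of the $v\in K$.*

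*Proof.* 1) Neither operation decreases $\dim X$. So Proposition 1 gives $\mathbb E\dim X(S,K)\ge4\kappa R$, while always $\dim X(S,K)\le R$.

2) Apply Operation 2 with the element $z$. On $X(S\cup\{z\},K\cup\{z\})$, evaluation at $z$ has kernel $X(S\cup\{z\},K)$ and rank at least $\dim\Gamma(z)-1$. For a given type, therefore,
$$\mathbb E\dim\Gamma(z)\le1+\chi(e-1,i+1)-\chi(e-1,i).$$
Averaging over $p'$ telescopes and gives $\mathbb E\dim\Gamma(z)\le1+R/b\le102c$. Now apply Markov's inequality.

3) Undoing Operation 1 replaces $p'$ by $p'-1$. By telescoping, $\mathbb E[d(z)-d_1(z)]\le(D+1)/b$. Since $d_1(z)\le d(z)$, the two agree with probability $1-o(1)$.

Telescoping in $p$ similarly gives $\mathbb E[d(z)-d_2(z)]\le(D+1)/\lfloor A/2\rfloor$. Condition on $z$ and on the configuration defining $\Gamma_2$, and fix a subspace of $\Gamma_2(z)$ of dimension $d_2(z)$. We have $d(z)\ge d_2(z)$ unless the image of $v$ lies in this subspace. That image is uniform on an arc of size at least $m/3$, so the exception has probability at most $3(D+1)/m$. Hence $d(z)=d_2(z)$ with probability $1-o(1)$.

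4) Choose a nonzero form $f$ on $W$ vanishing on $\Gamma(z)$, which is possible because $D<e$. Let $K^*$ be the set of $v\in K$ with $f(\Gamma(v))\ne0$. Consider the linear map $\pi\mapsto f\circ\pi$ on $X(S,K)$.

A map in its kernel has $x_uf(\bar u)=0$ for all $u\in T$. Since $T$ is an arc in $W$, $f$ vanishes at fewer than $e$ of the $\bar u$. So the kernel has dimension less than $e$. The image consists of forms vanishing on $S\setminus K^*$, so it has dimension at most $e+|K^*|$. Therefore
$$|K^*|\ge2\kappa R-2A\ge\kappa R\ge\kappa|K|.\qquad ∎$$

Call the pair $(z,v)$ *stable* if $d(z)=d_1(z)$. Call it *good* if it is stable and
$$\dim\Gamma(z)\le D,\qquad\Gamma(v)\not\subseteq\Gamma(z),\qquad\dim\Gamma(v)\ge\dim\Gamma(z)-1 .$$
The last inequality is what leads to a denominator of rank three.

**Lemma 6.** *The pair $(z,v)$ is good with probability at least $\kappa_1$, where $\kappa_1>0$ depends only on $c$.*

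*Proof.* Let $s=\lceil2/\kappa^2\rceil$. Draw distinct uniform elements $z_1,\dots,z_s\in Z$, and let $z^*$ be the first of them that minimizes $d$. By Items 1, 2 and 4 of Lemma 5, with probability at least $\kappa^2$ we have $\dim\Gamma(z^*)\le D$ and $\Gamma(v)\not\subseteq\Gamma(z^*)$. By Item 3, the functions $d,d_1,d_2$ agree on all of $z_1,\dots,z_s$ with probability $1-o(1)$.

Given the configuration defining $\Gamma_2$, the elements $v,z_1,\dots,z_s$ are exchangeable. So $d_2(v)$ is strictly smaller than all of $d_2(z_1),\dots,d_2(z_s)$ with probability at most $1/(s+1)\le\kappa^2/2$. Outside these exceptional events,
$$\dim\Gamma(v)\ge d_2(v)-1\ge d(z^*)-1 .$$
Thus $(z^*,v)$ is good with probability at least $\kappa^2/2-o(1)$. The $s$ pairs $(z_1,v),\dots,(z_s,v)$ have the same law, so we may take $\kappa_1=\kappa^2/(3s)$. ∎

### B. Proof of Theorem 1

*Fixing a configuration.* Condition on the configuration $(T,S,K_0)$, where $K_0=K\setminus\{v\}$. Then $(z,v)$ is uniform on $Z\times(S\setminus K_0)$. By Lemmas 5 and 6 and Markov's inequality, we can fix this configuration so that at least a $\kappa_1/2$ fraction of the pairs are good and only an $o(1)$ fraction are unstable. Write
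$$\Gamma_z=\Gamma_1(z),\qquad X_v=X(S,K_0\cup\{v\}),\qquad\Lambda_v=\{\pi(v):\pi\in X_v\}=\Gamma(v).$$
Note that $\Gamma_z$ does not depend on $v$.

Choose $S'\subseteq S\setminus K_0$ of size $\rho-R$. This discards an $o(1)$ fraction of $S\setminus K_0$, since $R=o(\rho)$. The set $T\cup S'$ is a basis of $V$, so each $z\in Z$ has an expansion
$$z=\sum_{u\in T}P_{zu}\,u+\sum_{v\in S'}P_{zv}\,v.\tag{8}$$
By Lemma 3, $(P_{zv})$ is a submatrix of a systematic matrix of $\mathcal C$, up to row and column scalings. Such scalings do not affect Definition 2.

By the pigeonhole principle, there is $d\le D$ for which the set $Z'=\{z\in Z:\dim\Gamma_z=d\}$ gives at least $\frac{\kappa_1}{3D}|Z||S'|$ good pairs in $Z'\times S'$. For every stable pair in $Z'\times S'$,
$$\pi(z)\in\Gamma_z\qquad\text{for all }\pi\in X_v.\tag{9}$$

*Choosing the denominator.* Let $d'=\max\{d-2,0\}$, and make the following uniformly random choices in turn:

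- a linear map $W\to\mathbb F_q^{d'}$, whose kernel we call $W'$;
- a vector $\gamma_v\in\Lambda_v\cap W'$, for each $v\in S'$;
- a linear map $\varphi:W\to\mathbb F_q^3$;
- a vector $\lambda_z\in\mathbb F_q^3$ orthogonal to $\varphi(\Gamma_z\cap W')$, for each $z\in Z'$.

Put $\mu_v=\varphi(\gamma_v)$.

Let $(z,v)$ be good. Then $\dim\Lambda_v>d'$, so $\Lambda_v\cap W'\ne0$. Hence $\gamma_v=0$ with probability at most $1/q$. Otherwise, by symmetry, $\gamma_v$ is uniform among the nonzero vectors of $\Lambda_v$. Since $\Lambda_v\not\subseteq\Gamma_z$, each of the following holds with probability $1-O(1/q)$:

- $\gamma_v\notin\Gamma_z$;
- $\dim(\Gamma_z\cap W')\le2$;
- $\varphi$ is injective on $(\Gamma_z\cap W')+\mathbb F_q\gamma_v$;
- $\langle\lambda_z,\mu_v\rangle\ne0$.

With $\kappa_2=\kappa_1/(4D)$, we may therefore fix the choices so that $\langle\lambda_z,\mu_v\rangle\ne0$ for at least $\kappa_2|Z||S'|$ pairs in $Z'\times S'$. In particular, $|Z'|\ge\kappa_2|Z|$.

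*The formula.* For $v\in S'$, choose $\pi_v\in X_v$ with $\pi_v(v)=\gamma_v$, and write $\pi_v(u)=x_{v,u}\bar u$ for $u\in T$. For $z\in Z'$, choose a linear form $f_z$ on $W$ that vanishes on $\Gamma_z$ and equals $\langle\lambda_z,\varphi(\cdot)\rangle$ on $W'$. The two requirements agree on $\Gamma_z\cap W'$, so $f_z$ exists.

The map $\pi_v$ vanishes on $S'\setminus\{v\}$. Apply $f_z\circ\pi_v$ to (8) and use (9). For every stable pair we obtain
$$0=\sum_{u\in T}P_{zu}f_z(\bar u)\,x_{v,u}+P_{zv}\langle\lambda_z,\mu_v\rangle .$$
Define $\alpha_z=(-P_{zu}f_z(\bar u))_{u\in T}$ and $\beta_v=(x_{v,u})_{u\in T}$, both in $\mathbb F_q^R$. Then
$$P_{zv}\,\langle\lambda_z,\mu_v\rangle=\langle\alpha_z,\beta_v\rangle\tag{10}$$
for all but an $o(1)$ fraction of $Z'\times S'$.

*Passing to a submatrix.* It remains to avoid most zeros of the denominator. We measure densities relative to $Z'\times S'$, and put $\eta=\varepsilon\kappa_2/4$. Draw $v_1,v_2,\dots$ independently from $S'$. For $z\in Z'$, let $E_z^{(s)}$ be the span of those vectors among $\mu_{v_1},\dots,\mu_{v_s}$ that are orthogonal to $\lambda_z$.

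From step $s$ to step $s+1$, the mean of $\dim E_z^{(s)}$ grows by the expected density of the pairs with
$$\langle\lambda_z,\mu_v\rangle=0\qquad\text{and}\qquad\mu_v\notin E_z^{(s)}.$$
The dimension never exceeds $3$. So for some $s\le3/\eta$ and some outcome of the draws, this density is at most $\eta$.

The subspace $E_z^{(s)}$ takes at most $2^s$ values $E$. The rectangles
$$\{z\in Z':E_z^{(s)}=E\}\times\{v\in S':\mu_v\notin E\}$$
are disjoint and contain every pair with nonzero denominator. Hence those of density at least $\kappa_22^{-s-1}$ have total density at least $\kappa_2/2$. Inside them, the pairs where the denominator vanishes or (10) fails have total density at most $\eta+o(1)\le2\eta$.

In one of these rectangles, such pairs therefore form at most an $\varepsilon$ fraction. It contains a constant fraction of $Z'$ and of $S'$, with the constant depending only on $c$ and $\varepsilon$. Since $|Z'|\ge\kappa_2m/3$ and $|S'|\ge\min\{h,m\}/3$, the theorem follows with $t=R$. ∎

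## VI. Comparisons with Linearized Reed–Solomon and Random MR-LRCs

In this section, we compare the conclusion of Theorem 1 with the two standard sources of MR-LRCs.

### A. Linearized Reed–Solomon Codes

The following computation parallels the Cauchy descriptions of Reed–Solomon and Gabidulin codes in [13], [16].

**Proposition 2.** *Let $\mathcal C$ be obtained from [4, Construction 1] with a linearized Reed–Solomon outer code over $\mathbb F_q$, of degree $d$ over the base field $\mathbb F_{q_0}$. There are scalars $x_z$, constant on each local group and distinct on different groups, such that for every systematic matrix $P$, the matrix $\bigl((x_v-x_z)P_{zv}\bigr)$ has rank at most $d$.*

*In particular, every submatrix of $P$ whose rows and columns come from disjoint sets of groups has Cauchy type $(d,2)$, with no exceptional entries.*

*Proof.* Let $\gamma$ be the primitive element used in [4]. Let $\mathcal D$ act on each coordinate of group $i$ by $y\mapsto\gamma^{i-1}y^{q_0}$. This operator is $\mathbb F_{q_0}$-linear, so it commutes with local encoding. Hence every MDS restriction $\mathcal C'$ is spanned by $\beta,\mathcal D\beta,\dots,\mathcal D^{k-1}\beta$ for some vector $\beta$.

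On group $i$, the operator $\mathcal D^d$ is multiplication by the norm of $\gamma^{i-1}$. These norms are distinct because $g<q_0$, and we take them as the coordinates of $x$. With coordinatewise products, $\dim(\mathcal C'+x\mathcal C')\le k+d$. So the vectors of $\mathcal C'+x\mathcal C'$ that vanish on the information set form a space of dimension at most $d$. Row $z$ of $(I_k\mid P)$, multiplied by $x-x_z$, is such a vector. ∎

### B. Random Codes over Large Fields

**Proposition 3.** *Let $n$ be the code length and $q\ge4^n$. Fix MDS local codes, and choose the $h$ global parity checks uniformly at random. With probability $1-o(1)$ as $n\to\infty$, the result is an MR-LRC with the following property. For every $t\ge1$, no submatrix of a systematic matrix with at least $8(t+3)$ rows and at least $8(t+3)$ columns is $\tfrac12$-close to Cauchy type $(t,3)$.*

*Proof.* Delete $\delta-1$ coordinates from each group and eliminate them using the local checks. This leaves a uniformly random $h\times gr$ parity-check matrix. Each of the at most $2^n$ maximal erasure patterns therefore fails with probability at most $1/(q-1)$.

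Conditioned on the relevant $h\times h$ block being invertible, a systematic matrix is uniformly distributed. Consider one of its $m_1\times m_2$ submatrices, and take the largest $t$ with $m_1,m_2\ge8(t+3)$, which covers all smaller $t$. There are at most $q^{(t+3)(m_1+m_2)}\le q^{m_1m_2/4}$ choices for the vectors in Definition 2, and at most $2^{m_1m_2}$ sets of entries. So the submatrix is $\tfrac12$-close to Cauchy type $(t,3)$ with probability at most $(2q^{-1/4})^{m_1m_2}$. A union bound over the at most $8^n$ choices of restriction, information set and submatrix completes the proof. ∎

## VII. Conclusion

We have shown that maximal recoverability over a field of polynomial size forces a large part of a systematic generator matrix to follow a Cauchy-type formula. The formula is the one satisfied by the construction in [4], except that the numerator may have polylogarithmic rank and the denominator may have rank three.

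Three problems remain open. The first is to reduce the rank of the denominator to two and to cover the whole matrix. The second is the case $r=1$ of ordinary MDS codes; our proof uses the relation inside a local group only in Item 3 of Lemma 4. The third is the case of constantly many global parities.
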